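\documentclass[11pt]{article}
\usepackage{amsthm,amssymb,amsmath}

\title{Crossing-critical graphs with large crossing number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\def\crn{\text{\rm cr}}
\def\eps{\varepsilon}
\newcommand{\DEF}[1]{{\em #1\/}}

\begin{document}

\maketitle

\begin{abstract}
Richter and Thomassen conjectured that a $k$-crossing-critical graph has crossing
number at most $k+O(\sqrt k)$. The best published bound is $\frac32k+O(1)$.
We prove the bound $(1+\eps)k+O_\eps(1)$ for every $k$-crossing-critical graph that is not
the union of boundedly many edge-disjoint paths increasing in a common vertex order.
This covers cubic graphs, graphs of large maximum degree and graphs of large
path-width. We deduce that the edges of an arbitrary graph can be deleted one at a
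time so that only $O_\eps(1)$ of the deletions destroy more than an $\eps$-fraction of the
current crossing number.
\end{abstract}

The subgraph-minimal graphs $G$ whose crossing number $\crn(G)$ is at least $k$ are called
\DEF{$k$-crossing-critical}. For fixed $k$, a good deal is known about them.
Hlin\v{e}n\'y \cite{Hl} bounded their path-width, and Dvo\v{r}\'ak, Hlin\v{e}n\'y and Mohar
\cite{DHM} showed how the large ones are generated from finitely many small ones.
Richter's conjecture that they have bounded maximum degree was refuted by
Dvo\v{r}\'ak and Mohar \cite{DM} for $k\ge171$, and it holds exactly for $k\le12$ \cite{BDHLMW}.

These results do not tell us how large the crossing number of such a graph is.
One edge may be responsible for many crossings, so $\crn(G)$ can exceed $k$; for
$K_{3,n}$ the excess can be of order $\sqrt k$. In 1993, Richter and Thomassen proved
that $\crn(G)\le\frac52k+16$ and proposed the following.

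\begin{conjecture}[Richter and Thomassen \cite{RT}]
\label{conj:RT}
There is a constant $c$ such that every $k$-crossing-critical graph $G$ satisfies
$\crn(G)\le k+c\sqrt k$.
\end{conjecture}

Fox and T\'oth \cite{FT} confirmed this for dense graphs (see also \cite{CKT}). The
asymptotic form $\crn(G)\le k+o(k)$ holds whenever $|E(G)|=o(k)$, because an edge
can be reinserted with fewer than $|E(G)|$ crossings \cite{PT}. The difficulty thus lies in
sparse graphs. The general bound was lowered to $2k+8\sqrt k+47$ by Bar\'at and
T\'oth \cite{BT}, and recently to $\frac32k+O(1)$ by Choi, Gauci, Hlin\v{e}n\'y,
Masa\v{r}\'ik and Wesolek \cite{CGHMW}, who extended a result of Balogh, Lea\~nos and
Salazar \cite{BLS}. To our knowledge, no coefficient below $\frac32$ has been published
even for cubic graphs.

Call a graph a \DEF{$b$-braid} if its vertices can be linearly ordered so that its edge
set is the union of at most $b$ edge-disjoint increasing paths, the \DEF{strands}.
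This is a severe restriction. A $b$-braid has maximum degree at most $2b$, at most $2b$
vertices of odd degree, and cut-width (hence path-width) at most $b$.

We show that braids are the only possible obstacle to the asymptotic form of
Conjecture~\ref{conj:RT}: for every $\eps>0$ there is $B$ such that every
$k$-crossing-critical graph either has crossing number at most $(1+\eps)k+B$ or is a $B$-braid
(Theorem~\ref{thm:main} and Corollary~\ref{cor:main}). In particular, $\crn(G)\le k+o(k)$ for
cubic graphs. It also follows that, as $k$ grows, the unbounded degrees discovered in \cite{DM}
are incompatible with an excess proportional to $k$. We then analyze braids and obtain a
statement about all graphs (Theorem~\ref{thm:all}): every graph $G$ has a subgraph
of crossing number between $k$ and $(1+\eps)k$ for all $k\le\crn(G)$ outside a single range
$t<k\le C(\eps)t$. We do not obtain the error term $O(\sqrt k)$, and since the proof uses
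compactness, our constants are not explicit.

The earlier bounds mostly reinsert an edge $e$ into a drawing of $G-e$ along a path. Instead, we
shrink a whole neighborhood of $e$ to a point, and then expand it there using an optimal
drawing of $G$. Sets of bounded size with two or three neighbors are redrawn in a related way in
\cite{CGHMW}, where the planar separator theorem and the sampling argument of our
Lemma~\ref{lem:layers} are used as well. We also borrow ball growing \cite{LR}, local limits
\cite{BS}, and the counting of trifurcations of Burton and Keane \cite{BK}.

\medskip

Graphs may have parallel edges, and isolated vertices are ignored. Let $S\subseteq V(G)$.
An edge \DEF{meets} $S$ if it has an end in $S$, and is \DEF{inside} $S$ if it has both ends
there. The edges with exactly one end in $S$ form the set $\delta(S)$. We call $S$
\DEF{connected} if $G[S]$ is. The graph $G/S$ arises by contracting $S$ to one vertex and
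deleting loops, and $G_S$ arises by contracting each component of $G-S$ to a vertex.
The gluing in the first lemma is the usual one for zip products (cf.~\cite{BCL}).

\begin{lemma}\label{lem:contract}
{\rm(a)} If $S_0,\ldots,S_m\subseteq V(G)$ are disjoint and $S_1,\ldots,S_m$ are connected, then
$$\crn(G)\le\crn(G/S_0/\cdots/S_m)+\sum_{i=0}^m\bigl(\crn(G_{S_i})+|\delta(S_i)|^2\bigr).$$
{\rm(b)} If $|\delta(S)|=q$, and the edges inside $S$ take part in at most $x$ crossings in
some drawing of $G$, then $\crn(G_S)\le(q+1)x+q^2$.
\end{lemma}

\begin{proof}
(a) Consider first a single set $S$. For a component $A$ of $G-S$, let $G^A=G[S\cup A]/S$.
These are edge-disjoint subgraphs of $G/S$, so $\sum_A\crn(G^A)\le\crn(G/S)$. Draw $G^A$
optimally on the sphere and cut out a small disk around the contracted vertex. Paste the rest
in place of the vertex $A$ in an optimal drawing of $G_S$. The loose ends can be joined so that
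any two edges of $\delta(S)$ gain at most one crossing, which proves the inequality.
In general, apply this to $S_1,\ldots,S_m$ in turn and to $S_0$ last. Contracting a connected
set disjoint from $S$ changes neither $|\delta(S)|$ nor $G_S$.

(b) Choose a root in each component of $G-S$, prolong each edge of $\delta(S)$ along a path to
the corresponding root, and erase the edges of $G-S$. The edges inside $S$ now take part in at
most $(q+1)x$ crossings. Without increasing this number, we can remove self-crossings and
exchange arcs until any two edges of $\delta(S)$ cross at most once.
\end{proof}

A nonplanar graph $G$ is \DEF{$\eps$-fragile} if $\crn(G-e)\le(1-\eps)\crn(G)$ for every edge $e$.
Fix $0<\eps<1$ and put
$$b=\lfloor1/\eps\rfloor,\qquad \sigma=\frac12\Bigl(\eps-\frac{1-\eps}{b}\Bigr)>0,\qquad
\eta=\frac{\sigma}{20b^2}.$$
A \DEF{cable} is a connected set $P$ such that $G[P]$ is a $b$-braid and $|\delta(P)|\le2b$.
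Partition $V(G)$ into as few \DEF{parts} as possible, each being a cable or a single vertex.
Let $G^*$ be obtained by contracting all parts. We call its vertices \DEF{nodes}, and identify a
set of nodes with the union of the corresponding parts.

Our aim is to bound the size of $G^*$. Until the end of the proof of Theorem~\ref{thm:main},
we therefore suppose, for a contradiction, that
\begin{quote}
$(*)$ \ $G=G_n$ is a sequence of $\eps$-fragile graphs for which both $K=\crn(G)$ and
$M=|E(G^*)|$ tend to infinity.
\end{quote}
Asymptotic notation refers to $n\to\infty$, and ``bounded'' and ``fixed'' mean independent of $n$.
We freely pass to subsequences and renumber them. Each component of $G$ has crossing number at least $\eps K$,
so there are at most $b$ components, and $G^*$ has at most $M+b$ nodes.

Fix an optimal drawing of $G$, and let $x(f)$ be the number of crossings on the edge $f$.
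Once an edge $e$ has been chosen, we also fix an optimal drawing ${\cal D}_e$ of $G-e$, and let
$y(f)$ be the number of crossings on $f$ in ${\cal D}_e$, with $y(e)=0$. For a vertex set $S$,
let $x(S)$ and $y(S)$ be the sums over the edges inside $S$. The \DEF{weight} of an edge $f$
is $y(f)$, and that of a node $P$ is $x(P)+y(P)$. The weight of a path or subgraph is the sum
over all its nodes and edges. Thus $G^*$ has weight at most $4K$, and its nodes of positive weight
have degree at most $2b$.

Cables can be contracted within a drawing. Choose a rooted spanning tree in each cable $P$,
prolong the edges of $\delta(P)$ side by side along the tree to its root, and erase the edges inside $P$. New
crossings appear only near crossings on the trees, at most $4b^2$ near each. In particular,
$\crn(G^*)\le4b^2K$.

We now describe the basic operation. Let $e\in E(G)$ and $S\subseteq V(G)$, and let $F$ consist
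of $e$ and all edges meeting $S$. Let $Q$ be a set of parts disjoint from $S$, with $e$ inside
none of them, and let $G'$ be obtained from $G$ by contracting each part in $Q$. These nodes keep their weights,
and all other vertices of $G'$ have weight $0$. A \DEF{port} is an end in $G'-S$ of an edge of $F$,
counted once for each such edge. A \DEF{rerouting} consists of $e$, $S$, $Q$, a vertex $p$ of $G'-S$,
and, for each port, a path in $G'-e$ from the port to $p$, called its \DEF{route}.

\begin{lemma}\label{lem:reroute}
There is no subsequence of the graphs $G_n$ with reroutings such that
\begin{itemize}
\item[\rm(R1)] the number of ports is bounded, and $x(S)=o(K)$;
\item[\rm(R2)] the vertices of $G'-S$ that occur on some route other than as its first vertex have
total degree $o(K)$ in $G'$;
\item[\rm(R3)] each edge of $F$ lies on at most two routes, and those lying on two have altogether
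at most $(\eps-\sigma)K$ crossings in ${\cal D}_e$ with edges outside $F$;
\item[\rm(R4)] the weights of the routes, not counting the edges of $F$, sum to at most $\eta K$.
\end{itemize}
\end{lemma}

\begin{proof}
We may assume that every part in $Q$ has at least two vertices and lies on a route, so that $Q$ has total
weight at most $\eta K$. If $e$ does not meet $S$, subdivide it and add the new vertex to $S$.
The ports now correspond to the edges of $\delta(S)$.

Contract the parts of $Q$ within ${\cal D}_e$. This creates at most $4b^2\eta K$ new crossings.
Erase $S$ and $F$, place a vertex $s$ next to $p$, and join each port to $s$ by a curve closely
following its route. We obtain a drawing of $G'/S$. Crossings among the edges at $s$ can be
removed by exchanging arcs, so we count only the others.

The first curve that follows an edge of $F$ merely takes over its crossings. By (R3), the second
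curves add at most $(\eps-\sigma)K+4b^2\eta K$ crossings. Following an edge $uv\notin F$ costs at most
$2b$ times the total weight of $u$, $v$ and $uv$, which by (R4) sums to at most $4b\eta K$.
Passing a vertex of $S$ is free, and passing any other vertex costs at most its degree, which
sums to $o(K)$ by (R1) and (R2). As ${\cal D}_e$ has at most $(1-\eps)K$ crossings,
$$\crn(G'/S)\le(1-\sigma)K+(8b^2+4b)\eta K+o(K).$$
Now expand $S$ and the parts of $Q$ by Lemma~\ref{lem:contract}. By (R1), the set $S$ costs $o(K)$.
A part $P\in Q$ costs at most $3b\,x(P)+4b|\delta(P)|$, and these terms sum to at most $3b\eta K+o(K)$.
Hence $K\le(1-\sigma+15b^2\eta+o(1))K$, contrary to the choice of $\eta$.
\end{proof}

To arrange (R4), we will usually take for $Q$ a ball of a suitable radius.

\begin{lemma}\label{lem:ball}
Let $p$ be a node of a subgraph $J$ of $G^*$, and let $Q(r)$ be the set of nodes joined to $p$ by
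a path in $J$ of weight at most $r$. Let $\alpha>0$ and $\rho=\alpha\exp(-32b/\eta)$. Then
$r\,|\delta_J(Q(r))|\le\eta K/4$ for some $r\in[\rho K,\alpha K]$.
\end{lemma}

\begin{proof}
The radii $r$ for which a given edge $uv$ belongs to $\delta_J(Q(r))$ form an interval whose length is at
most the total weight of $u$, $v$ and $uv$. Therefore $\int_0^\infty|\delta_J(Q(r))|\,dr\le2b\cdot4K$.
If the lemma failed, this integral would exceed $\frac14\eta K\ln(\alpha/\rho)=8bK$.
\end{proof}

We also need the bound on important cuts, which goes back to Marx and to Chen, Liu and Lu
(see \cite[Section~8.2]{PA}), in the following form. For distinct vertices $z,z'$ of a graph, the family of
connected sets $S$ with $z\in S$, $z'\notin S$ and $|\delta(S)|\le\ell$ has at most $4^\ell$ inclusion-maximal members.

\begin{lemma}\label{lem:width}
If $M=o(K)$, then $G^*$ has bounded maximum degree and bounded tree-width.
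\end{lemma}

\begin{proof}
Suppose not. We claim that, along a subsequence, there is $A\subseteq E(G^*)$ with $|A|\to\infty$ such that
\begin{equation}\label{eq:linked}
\text{every edge cut of $G^*$ of size $\ell$ has a side met by at most $\ell$ edges of $A$.}
\end{equation}
If the degrees are unbounded, take the edges at a node of maximum degree. Otherwise $G^*$ has a
$t\times t$ grid minor with $t\to\infty$ \cite{RSey}. Its rows give $t$ disjoint connected subgraphs,
and so do its columns. Take one edge from each row. A cut of size $\ell<t$ leaves some column intact, and
all but at most $\ell$ rows lie entirely on the side of this column. This proves the claim.

Let $\alpha=\eta/8$, let $\rho$ be as in Lemma~\ref{lem:ball}, and let $\ell=\lceil\eta/(4\rho)\rceil+1$.
Consider any $e\in A$, with its weights, and put $J=G^*-e$. By (\ref{eq:linked}), $A$ lies in one component of
$G^*$, so some component of $J$ is met by at least half of $A$. A walk around a spanning tree of this
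component has weight $O(K)$. Its nodes can thus be covered by boundedly many subwalks, each of which has
weight at most $\rho K$ or is a single node of degree at most $2b$. For large $n$, one of these subwalks is
met by more than $\max(\ell,2b)$ edges of $A$, and hence has weight at most $\rho K$. Choose $p$ on it,
take $r$ from Lemma~\ref{lem:ball}, and put $Q=Q(r)$.

Then $|\delta(Q)|\le\ell$, and $Q$ is met by more than $\ell$ edges of $A$. By (\ref{eq:linked}), its complement is met by at most
$\ell$. Let $S_e$ be the component of $G^*-Q$ met by $e$, or the empty set if both ends of $e$ are in $Q$.
For $S=S_e$ there are at most $|\delta_J(Q)|+2$ ports, and all lie in $Q$. Route them to $p$ along
lightest paths of $J$. These stay in $Q$, use no edge of $F$, and have total weight at most
$\eta K/4+2r\le\eta K$. Since $M=o(K)$, all conditions of Lemma~\ref{lem:reroute} hold, except possibly $x(S_e)=o(K)$.

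To obtain this one, we choose $e$. Add to $G^*$ a node $z'$, and for each edge of $A$ add two edges joining
its ends to $z'$. In the new graph, $|\delta(S_e)|\le3\ell$. So every $S_e$ that contains a given node $z$ lies in one of at
most $4^{3\ell}$ maximal sets, each of which is met by at most $3\ell$ edges of $A$. Since $e$ meets such an $S_e$, the node $z$
lies in $S_e$ for at most $3\ell\,4^{3\ell}$ edges $e$. Thus $\sum_{e\in A}x(S_e)=O(K)$, and some $e$ has
$x(S_e)=o(K)$. This contradicts Lemma~\ref{lem:reroute}.
\end{proof}

Next we examine the surroundings of a typical node.

\begin{lemma}\label{lem:layers}
After passing to a subsequence, $G^*$ contains disjoint connected sets of nodes $L_0,\ldots,L_n$ (the \DEF{layers}) and a set
$X$ of at most two further nodes, each a single vertex of $G$, such that
\begin{itemize}
\item[\rm(L1)] for each fixed $j$, boundedly many edges of $G^*$ meet $L_j$, and $x(L_0\cup\cdots\cup L_j)=o(K)$;
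\item[\rm(L2)] two layers are adjacent if and only if they are consecutive, and for $0<j<n$, the layer $L_j$ is adjacent to
every node of $X$ and has no neighbor outside $L_{j-1}\cup L_{j+1}\cup X$.
\end{itemize}
\end{lemma}

\begin{proof}
We may assume that either $M=o(K)$ or $K=O(M)$. In both cases:
\begin{itemize}
\item[(A)] For each $\gamma>0$ there is a fixed $r$ such that deleting at most $\gamma M$ suitable nodes from $G^*$ leaves
components with at most $r$ nodes.
\end{itemize}
In the first case this follows from bounded tree-width. In the second, $\crn(G^*)=O(M)$, so the planarization of an optimal
drawing has $O(M)$ vertices. By \cite{LT}, deleting $O(M/\sqrt r)$ of them leaves components of order at most $r$. We
replace each deleted crossing by the ends of its two edges.

We may assume that for each $d$ the nodes of degree greater than $d$ have total degree $(\mu_d+o(1))M$, for some constant $\mu_d$.
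Let $\mu=\lim_d\mu_d$. Let $d_n\to\infty$ so slowly that the nodes of degree greater than $d_n$ have total degree
$(\mu+o(1))M$. Call these nodes \DEF{hubs}. They are single vertices of $G$, and their number is $h=o(M)$. By
Lemma~\ref{lem:width}, hubs occur only in the second case, where $\crn(G^*)=O(M)$. Let $H$ be obtained from $G^*$ by deleting the hubs. Degrees
will always be taken in $G^*$. The choice of $d_n$ gives:
\begin{itemize}
\item[(B)] For each $\gamma>0$ there is $d$ such that, for large $n$, the nodes of $H$ of degree greater than $d$ have total degree
at most $\gamma M$. Hence any $\gamma M/d$ nodes of $H$ have total degree at most $2\gamma M$.
\end{itemize}
By the Crossing Lemma, a simple graph with $h$ vertices and $t\ge4h$ edges has crossing number at least $t^3/(64h^2)$. Therefore:
\begin{itemize}
\item[(C)] A family of internally disjoint paths that join distinct pairs of hubs and have their interiors in $H$ has $o(M)$ members.
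\end{itemize}
An edge can be redrawn beside the least crossed edge parallel to it, so edge multiplicities in $G$ are at most $1+2/\eps$.
By (C), only $o(M)$ edges join two hubs. By (B), the graph $H$ then has $\Omega(M)$ nodes.

Let $N_s(v)$ be the set of nodes at distance at most $s$ from $v$ in $H$. Fix $s\ge1$ and $\gamma>0$. Call $v$ \DEF{tame} if all nodes in $N_{2s}(v)$ have
degree at most $d$. By repeated use of (B), we can fix $d$ so that all but $\gamma M$ nodes of $H$ are tame. The ball $N_s(v)$ of a tame node intersects
boundedly many other such balls, so any set of tame nodes contains a fixed proportion with pairwise disjoint balls.
We show that few tame nodes $v$ are of the following four kinds.

\smallskip
(i) {\em $x(N_s(v))>K/\sqrt M$.} The sum of $x(N_s(v))$ over all tame nodes is $O(K)$, so there are $o(M)$ such nodes.

\smallskip
(ii) {\em $N_s(v)$ is adjacent to at least three hubs.} From $t$ disjoint such balls we obtain a subdivision of a simple bipartite graph consisting of $t$ claws
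whose leaves are hubs. By Euler's formula, any $t'$ of the claws form a graph of crossing number at least $t'-2h$. In an optimal drawing of all $t$ claws,
keep each claw independently with a fixed probability $\pi$. Taking expectations gives $\pi t-2h\le\pi^2\,O(M)$. As $\pi$ is arbitrary, $t=o(M)$.

\smallskip
(iii) {\em $N_s(v)$ is a component of $H$ adjacent to at most two hubs.} Suppose that, along a subsequence, there are $\Omega(M)$ such components.
By (C), they have only $o(M)$ different neighborhoods. So unboundedly many have the same neighborhood, which is nonempty because $G$ has at most $b$ components.
Choose one of them, $S$, with $x(S)=o(K)$, and an edge $e\in\delta(S)$. Then choose another one, $Q$, which together with its edges to the hubs has weight $o(K)$.
Routing all ports through $Q$ to a node $p\in Q$ contradicts Lemma~\ref{lem:reroute}. Note that hubs occur only as first vertices of routes.
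So there are $o(M)$ nodes of this kind.

\smallskip
(iv) {\em At least three components of $H[N_R(v)]-N_s(v)$ contain a node at distance $R$ from $v$.} We show that for a suitable fixed $R$ there are at most $\gamma M$ such nodes.
By (A) and (B), there is $Z\subseteq V(H)$, of total degree at most $\gamma'M$, such that the components of $H-Z$ have at most $r$ nodes. Here $\gamma'>0$ is
as small as we wish. Put $R=r+s+1$, and consider disjoint balls $N_s(v)$ around nodes of kind (iv). At most $|Z|$ of them intersect $Z$.

Let $C$ be a component of $H-Z$, and attach a new leaf to $C$ for each edge from $C$ to $Z$. If $N_s(v)\subseteq C$, then $C$ and its neighbors lie in $N_{R-1}(v)$.
Shortest paths from $v$ to the three distant nodes leave $C$ by three edges, and the corresponding leaves are pairwise separated by $N_s(v)$.
Contract the balls contained in $C$, and take a minimal tree connecting all the new leaves. Each contracted ball has degree at least $3$ in this tree, so
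there are at most as many balls in $C$ as new leaves. Altogether we have at most $|Z|+\gamma'M$ disjoint balls, which suffices if $\gamma'$ is small.

\smallskip
For each $s$, choose $\gamma$ so small that, for large $n$, all but $2^{-s-1}|V(H)|$ nodes of $H$ are tame and of none of the four kinds. We can then select
nodes $v_n$ that have these properties for each fixed $s$ and all large $n$. Along a diagonal subsequence, the balls around $v_n$, together with their edges to the hubs,
stabilize. Their limit is a connected, locally finite graph $\Gamma$. It is adjacent to at most two hubs by (ii), it is infinite by (iii), and it has at most two ends by (iv).

Deleting a large finite set from $\Gamma$, we find a one-ended component $T$ such that each hub adjacent to $T$ has infinitely many neighbors in $T$. Let $X$ be the set
of these hubs. Choose a finite connected set $L_0\subseteq T$ containing all nodes of $T$ that have a neighbor in $\Gamma-T$. Add to it the finite components of $T-L_0$, so that $T-L_0$ becomes connected.
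Given $L_0,\ldots,L_j$, choose in the rest of $T$ a finite connected set $L_{j+1}$ containing all remaining neighbors of $L_j$ and a neighbor of each hub in $X$, and again add the finite components that are left.
For each fixed $j$, the first $j$ layers occur in $G^*$ for all large $n$. Passing to a subsequence gives (L2), and (L1) follows from tameness and (i).
\end{proof}

The next lemma is where braids appear. Its paths are paths of $G$, so it also controls the edges inside the parts.

\begin{lemma}\label{lem:strands}
After passing to a subsequence, there are fixed integers $j_1$ and $a$, with $1\le a\le b$, and $a$ edge-disjoint directed paths in $G[L_0\cup\cdots\cup L_n]$ with the following properties.
Each starts in a layer before $L_{j_1}$ and ends in $L_n$, and their union has no directed cycle. For each fixed $j\ge j_1$ and large $n$, they contain every edge of $G$ that meets $L_j$.
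\end{lemma}

\begin{proof}
Let $a_j$ be the maximum number of edge-disjoint paths from $L_0$ to $L_j$ in $G[L_0\cup\cdots\cup L_j]$. Then $1\le a_{j+1}\le a_j\le a_1=O(1)$. Passing to a diagonal subsequence and discarding
the last layers, we may assume that $a_{j_0}=a_n=a$ for fixed $j_0$ and $a$. By Menger's theorem, $G[L_0\cup\cdots\cup L_n]$ has an edge cut $\{f_1,\ldots,f_a\}$ with a side $Y$
that is disjoint from $L_0$ and contains $L_{j_0}\cup\cdots\cup L_n$. Since $a_n=a$, there are $a$ edge-disjoint paths which start with the edges $f_i$, continue within $Y$, and end in $L_n$.
Choose them with the fewest edges, direct them towards $L_n$, and call them strands. Their union is acyclic, since a directed cycle could be removed from the flow that they form.

Put $j_1=j_0+\lceil1/\sigma\rceil+2$. If the lemma fails, then for some fixed $j\ge j_1$ and along a subsequence, there is an edge $e$ meeting $L_j$ such that $e$ lies on no strand or $a>b$.
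We construct a rerouting for $e$.

We may assume that for each fixed $i$, the nodes of $L_i$ and the edges of $G^*$ meeting $L_i$ have total weight $(\lambda_i+o(1))K$, for some constant $\lambda_i$. Then $\sum_i\lambda_i<\infty$.
We fix the following constants, in this order. Let $t$ be $a$ plus a bound on the number of edges of $G^*$ meeting $L_{j+1}$. Let $\alpha=\eta/(4t)$, and let $\rho$ be as in Lemma~\ref{lem:ball}.
Choose $m_0>j+2$ with $\sum_{i\ge m_0}\lambda_i<\rho$. Let $t'$ bound the number of edges between $X$ and $L_1\cup\cdots\cup L_{m_0}$. Choose $m>m_0$ with $t'\lambda_m<\eta/4$.

Apply Lemma~\ref{lem:ball} to $J=G^*[L_{j+2}\cup\cdots\cup L_m]$ and a node $p\in L_m$, and put $Q=Q(r)$. As $r\ge\rho K$, the set $Q$ contains $L_{m_0}\cup\cdots\cup L_m$ for large $n$. Let
$$S=\bigl(Y\cap(L_1\cup\cdots\cup L_{m_0})\bigr)\setminus Q.$$
The edge $e$ meets $S$, and there are three types of ports.
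\begin{itemize}
\item A port in $Q$ is routed along a lightest path of $J$ to $p$. This path stays in $Q$.
\item A port in $X$ is routed along an edge to $L_m$, and then within $L_m$ to $p$.
\item The tail of $f_i$ is routed along its strand until the strand first leaves $S$. It then enters $Q$, and we continue along a lightest path of $J$.
\end{itemize}
Not counting the edges of $F$, the total weight of the routes is at most
$$r\bigl(t+|\delta_J(Q)|\bigr)+t'(\lambda_m+o(1))K\le\eta K.$$
So (R4) holds, and (R1) and (R2) follow from (L1). No edge of $F$ is used twice. If no route uses $e$, this already contradicts Lemma~\ref{lem:reroute}.

Otherwise $e$ lies on a strand, so $a>b$. Consider the crossings of ${\cal D}_e$ that involve exactly one edge of $F$, and assign each to that edge. There are at least $b$ other strands, and one of them receives at most
$(1-\eps)K/b=(\eps-2\sigma)K$ crossings. Similarly, for some $i$ with $j_0<i\le j_1-2$, the edges inside $L_i$ receive at most $\sigma K$ crossings. The route that uses $e$ reaches $L_i$ before $e$.
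From there, let it run inside $L_i$ to the vertex where the chosen strand first enters $L_i$, and then follow the route of that strand. Shorten this walk to a path.
Now no route uses $e$, and (R3) holds. The other estimates remain valid, and we again contradict Lemma~\ref{lem:reroute}.
\end{proof}

We can now prove the structure theorem.

\begin{theorem}\label{thm:main}
For every $0<\eps<1$ there is $B$ such that the following holds for every $\eps$-fragile graph $G$ with $\crn(G)\ge B$.
One can delete at most $B$ edges from $G$ so that each remaining component is a $\lfloor1/\eps\rfloor$-braid, and $G$ itself is a $B$-braid.
\end{theorem}

\begin{proof}
Deleting the $M$ edges of $G^*$ leaves at most $M+b$ components, each a $b$-braid. Ordering them one after another shows that $G$ is a braid with at most $M+b(M+b)$ strands.
So if the theorem fails, then $(*)$ holds, and we obtain the strands of Lemma~\ref{lem:strands}. We use them to find a partition with fewer parts.

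Starting with $L_{j_1}$, take $2b+1$ \DEF{left} layers, then $4b^2$ layers whose union is the \DEF{core}, and then $2b+1$ \DEF{right} layers. Let $n$ be so large that all edges meeting these layers lie on strands.
Order the vertices of the strands so that all strands are increasing. Let $U$ be the interval from the first to the last vertex of the core. Each strand intersects $U$ in a subpath that visits the core.
Hence $U$ is connected, and at most $2b$ edges of the strands belong to $\delta(U)$.

Some left layer has none of these edges inside it. Being connected, it is contained in $U$ or disjoint from $U$. It is disjoint, because the strand through the first vertex of $U$ visits it earlier.
Likewise, some right layer is disjoint from $U$. So $U$ lies between these two layers, all edges meeting $U$ lie on strands, and $U$ is a cable.

A part $P$ that intersects both $U$ and its complement has an edge of $\delta(U)$ inside it, so there are at most $2b$ such parts. Each is a cable lying between the same two layers.
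Thus all edges meeting $P$ lie on strands, and at most $b$ of them enter $P$. Let $C$ be a component of the subgraph induced by the vertices of $P$ that precede $U$.
Every edge entering $C$ comes from an earlier vertex, and hence from outside $P$. At least one edge enters $C$, and equally many leave. Therefore there are at most $b$ such components, and each is a cable.
The same holds for the vertices of $P$ that follow $U$.

Replace the parts intersecting $U$ by $U$ and all these components. At least $4b^2$ parts contained in $U$ disappear, while the number of the other parts grows by at most $1+2b(2b-1)<4b^2$.
This contradicts the minimality of the partition.
\end{proof}

\begin{corollary}\label{cor:main}
For every $\eps>0$ there is $B$ such that a $k$-crossing-critical graph $G$ satisfies
$$\crn(G)\le(1+\eps)k+B$$
unless it is a $B$-braid. In particular, the bound holds if $G$ has a vertex of degree greater than $2B$, more than $2B$ vertices of odd degree, or path-width greater than $B$.
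Moreover, $\crn(G)\le k+o(k)$ if $G$ has no vertex of even degree greater than $2$, for instance if $G$ is cubic or $5$-regular.
\end{corollary}

\begin{proof}
If $\crn(G)>(1+\eps)k$, then $G$ is $\frac{\eps}{1+\eps}$-fragile, and Theorem~\ref{thm:main} applies. A $B$-braid with no vertex of even degree greater than $2$ has at most $2B$ vertices of degree other than $2$,
each of degree at most $2B$. Its crossing number is therefore bounded in terms of $B$.
\end{proof}

Since $2$-braids are outerplanar, Theorem~\ref{thm:main} also bounds the crossing number of all $\eps$-fragile graphs for each $\eps>\frac13$. This recovers the coefficient $\frac32$ of \cite{CGHMW} for arbitrary graphs, with the error term $o(k)$.

\medskip

To obtain a statement that covers braids too, we show that their crossing number can be lowered in unit steps once a constant factor has been given up. The induction on the width below is in the spirit of Simon's
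factorization forests, which were applied to crossing-critical graphs in \cite{DHM}. We use a theorem of Lea\~nos and Salazar \cite{LS}: if disjoint connected graphs $H'$ and $H''$ are joined by two edges
$u'u''$ and $v'v''$, then the resulting graph has crossing number $\crn(H'+u'v')+\crn(H''+u''v'')$. A \DEF{Kuratowski graph} is a subdivision of $K_5$ or $K_{3,3}$.

\begin{lemma}\label{lem:braid}
For every $B$ there is $c$ such that every $B$-braid $H$ has subgraphs $H_0\subseteq H_1\subseteq\cdots\subseteq H_t$ with $t\ge\crn(H)/c$ and $\crn(H_i)=i$ for all $i$.
\end{lemma}

\begin{proof}
A \DEF{segment} is the vertex set of a component of $H[I]$, where $I$ is an interval of the order containing no end of a strand. Its \DEF{width} is the number of strands that intersect it.
A segment $S$ has $|\delta(S)|\le2B$. Contracting disjoint segments, each to the position of its first vertex, yields a $B$-braid again. Call $S$ \DEF{flat} if $H_S$ is planar.
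A \DEF{bead} is a triple $(S^-,S,S^+)$ of disjoint segments with the same strands, such that $S$ is not flat and each of these strands passes directly from $S^-$ to $S$ and from $S$ to $S^+$.
Let $\beta(W)$ be the maximum number of disjoint beads in a set $W$, and put $\beta=\beta(V(H))$.

We claim that a segment $S$ of width at most $a$ can be partitioned into at most $c_a(\beta(S)+1)$ \DEF{pieces}, each a single vertex or a flat segment, where $c_a$ depends only on $a$.
We use induction, starting with $c_0=0$. Let $S$ have width $a$. Split $S$, in its order, into $U_1,\ldots,U_m,U'$, where each $U_i$ is the shortest initial portion of what remains that is a segment of width $a$, and $U'$ has no such portion.
The set $U'$, and each $U_i$ without its last vertex, is a disjoint union of at most $a$ segments of smaller width. So each of these sets $U$ can be partitioned into at most $1+c_{a-1}(\beta(U)+a)$ pieces.

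Every union of consecutive sets $U_i$ is a segment. Group $U_1,\ldots,U_m$ greedily into $g$ shortest nonflat runs, followed by one flat or empty run. Any three consecutive nonflat runs form a bead, so $g\le3\beta(S)+2$.
Each nonflat run is flat or empty without its last set $U_i$. Partitioning these $g$ last sets and $U'$ as above, we get at most $(g+1)(2+ac_{a-1})+c_{a-1}\beta(S)$ pieces in total. This proves the claim.

Apart from the at most $2B$ ends of strands, $V(H)$ is a disjoint union of at most $B(2B+1)$ segments. Hence $V(H)$ has a partition into $O_B(\beta+1)$ pieces. Contract them.
A $B$-braid with $v$ vertices has at most $B^2v$ crossings when its edges are drawn as semicircles over the vertex order. Lemma~\ref{lem:contract}(a) therefore gives $\crn(H)=O_B(\beta+1)$.
If $H$ is nonplanar, then a Kuratowski subgraph achieves $t=1$. So it suffices to achieve $t\ge\beta/(4B)$.

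Take $\beta$ disjoint beads. If at least half of them induce nonplanar graphs, we use disjoint Kuratowski subgraphs. Otherwise, keep only the beads that induce planar graphs.
For such a bead, $S^-$ and $S^+$ lie in the same component of $H-S$, since otherwise $H_S$ would be a minor of $H[S^-\cup S\cup S^+]$. In each bead, contract $S^-$ and $S^+$ and replace $S$ by a \DEF{new} edge between them.
The resulting graph has cut-width at most $B$, and no new edge is a bridge. A random element of its binary cycle space contains each new edge with probability $\frac12$, so some edge-disjoint cycles contain
at least $\beta/4$ new edges. The intervals of the order spanned by these cycles cover each vertex at most $B$ times. Hence the cycles split into $B$ families of vertex-disjoint cycles, and one family contains $t\ge\beta/(4B)$ new edges.

For each of these $t$ edges, let $u\in S^-$ and $v\in S^+$ be the ends of the two neighboring edges of its cycle. The graph $H[S^-\cup S\cup S^+]+uv$ has $H_S$ as a minor, so it contains a Kuratowski graph, necessarily through $uv$.
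Insert this Kuratowski graph, without $uv$, in place of the new edge. Expand all other contracted vertices on the cycles to paths. By the theorem of Lea\~nos and Salazar, the resulting subgraph $H_t$ of $H$ has crossing number exactly $t$.
Reducing the inserted graphs to $u$--$v$ paths, one at a time, gives $H_{t-1},\ldots,H_0$.
\end{proof}

\begin{theorem}\label{thm:all}
For every $0<\eps<1$ there is $C$ such that every graph $G$ has the following properties.
\begin{itemize}
\item[\rm(a)] The edges of $G$ can be deleted one at a time so that all but at most $C$ of the deletions preserve at least a $(1-\eps)$-fraction of the current crossing number.
\item[\rm(b)] There is $t$ such that for every positive integer $k\le\crn(G)$ outside the range $t<k\le Ct$, the graph $G$ has a $k$-crossing-critical subgraph of crossing number at most $(1+\eps)k$.
\end{itemize}
\end{theorem}

\begin{proof}
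We may assume that $G$ is nonplanar. As long as possible, delete an edge so that at least a $(1-\eps/2)$-fraction of the crossing number is preserved. We arrive at an $(\eps/2)$-fragile graph $H$.
By Theorem~\ref{thm:main}, either $\crn(H)<B$ or $H$ is a $B$-braid, where $B$ depends only on $\eps$. In both cases, $H$ has subgraphs $H_0\subseteq\cdots\subseteq H_t$ with $\crn(H_i)=i$ and $\crn(H)\le ct$, where $c$ depends only on $\eps$.
Indeed, in the first case we take a Kuratowski subgraph and $t=1$, and in the second we use Lemma~\ref{lem:braid}.

Continue deleting edges so as to pass through $H_t,\ldots,H_0$. Between $H$ and $H_t$, at most $(\ln c)/\eps$ deletions lose more than an $\eps$-fraction. Afterwards each deletion loses at most one crossing, and this exceeds an $\eps$-fraction
at most $1/\eps$ times. This proves (a).

For (b), if $k\le t$, take $H_k$. If $k>ct$, take the last graph of the deletion sequence whose crossing number is at least $k$. It precedes $H$, so its crossing number is less than $k/(1-\eps/2)\le(1+\eps)k$.
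In either case, any $k$-crossing-critical subgraph of the chosen graph is as required.
\end{proof}

Our proof does not say where the exceptional range in Theorem~\ref{thm:all}(b) lies. We expect that it can always be placed at the bottom or at the top.

\begin{conjecture}
For every $\eps>0$ there is $C$ such that for all $k\ge C$, every graph of crossing number at least $Ck$ has a subgraph of crossing number between $k$ and $(1+\eps)k$.
\end{conjecture}

This holds for cubic graphs by Corollary~\ref{cor:main}, and for braids with a bounded number of strands by Lemma~\ref{lem:braid}. It would also be interesting to know whether, for cubic graphs, the term $o(k)$ in
Corollary~\ref{cor:main} can be replaced by $O(k^{1-\gamma})$ for some $\gamma>0$.

\end{document}
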